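\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Convergence of the Stochastic Approximation of $\D_p$]{A Direct Proof of
Convergence for the Stochastic Approximation of the Dominative $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many nonlinear elliptic equations arise as limits of games with small steps, as
the work of Kohn and Serfaty \cite{KS10} and of Peres, Schramm, Sheffield and
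Wilson \cite{PS08, PSSW09} has made clear. Brustad, Lindqvist and Manfredi
\cite{BLM20} established such a limit for the \emph{Dominative $p$-Laplace
Equation}. We shall give a short and elementary proof of their theorem, which
also yields a rate of convergence.

Let $2\le p<\infty$ and let $\lambda_N$ be the largest eigenvalue of $D^2u$. The
operator in question, due to Brustad \cite{B20}, is a maximum of linear
operators:
\[
\D_pu:=\Delta u+(p-2)\lambda_N=\max_{|\xi|=1}L_\xi u,
\qquad L_\xi:=\Delta+(p-2)\partial_\xi^2 .
\]

The process is as follows. We are given a bounded Lipschitz domain
$\Omega\subset\R^N$, $N\ge2$, a Lipschitz payoff $F$, and a step $\eps$. A
\emph{control} is a Borel map $\sigma\colon\R^N\to\Sp$. From $x_n\in\oO$ we move
to
\begin{equation}\label{rule}
x_{n+1}=
\begin{cases}
\text{a uniform random point of }B_\eps(x_n)&\text{with probability }q,\\
x_n\pm\eps\sigma(x_n)&\text{with probability }\frac{1-q}{2}\text{ each},
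\end{cases}
\end{equation}
where $q:=\frac{N+2}{N+p}$. At the first time $\tau$ with $x_\tau\notin\oO$ we
stop and collect $F(x_\tau)$. Let $u_\eps(x)$ be the supremum, over all controls,
of the expected payoff when $x_0=x$. The theorem of \cite{BLM20} says that
$u_\eps$ converges uniformly in $\oO$ to the unique viscosity solution of
\begin{equation}\label{dirichlet}
\D_pu=0\ \text{ in }\Omega,\qquad u=F\ \text{ on }\partial\Omega .
\end{equation}

The proof in \cite{BLM20} solves a nonlinear Dynamic Programming Principle and
identifies its solution with $u_\eps$. It then obtains boundary estimates by an
iteration over shrinking annuli, takes half-relaxed limits as in \cite{BS91}, and
concludes by the comparison principle for semicontinuous viscosity solutions. See
\cite{TMP18} for this method in the case of the $p$-Laplacian, and \cite{TRR26}
for a general framework in which the discrete equation is relaxed so as to avoid
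questions of measurability. For the parabolic dominative equation, under an
exterior sphere condition, H{\o}eg and Ruosteenoja \cite{HR19} combine dynamic
programming with an Arzel\`a--Ascoli lemma and the uniqueness theorem for
viscosity solutions.

We shall instead show directly that \emph{the family $u_\eps$ is uniformly
Cauchy}. Take one control that nearly maximizes the \emph{integral} over $\Omega$
of the expected payoff, and mollify that payoff. Up to small errors, the
resulting function lies below $u_\eps$, being an average of payoffs. It is also a
smooth supersolution, so it lies above $u_{\eps'}$ for every small step $\eps'$.
Thus $u_{\eps'}\le u_\eps+o(1)$, and the two steps can be interchanged.

This requires no nonlinear Dynamic Programming Principle, no measurable
selection, no iteration over scales and no compactness theorem for functions. Nor
do we quote any comparison, existence or regularity theorem for $\D_p$. The
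existence and uniqueness of the solution of \eqref{dirichlet} are proved along
the way.

The individual tools are known. Mollifying the solution of a convex scheme is
Krylov's method for error estimates \cite{K97}; see also \cite{BJ02}. Switching a
control wherever this pays is Howard's policy improvement \cite{H60}, and averaged
forms of it appear in reinforcement learning \cite{KL02, SG13}. Translated
strategies are used in \cite{MPR12}, and homogeneous barriers on cones go back to
Miller \cite{M67}. Our contribution is to combine them: policy improvement gives
the supersolution inequality with an error that is small in $L^1$, and this is
all that mollification needs.

\section{Statements of Results}

Throughout, $0<\eps<1$, and $C$ denotes constants depending only on $N$, $p$,
$\Omega$ and $F$. We extend $F$ from $\partial\Omega$ to a bounded Lipschitz
function on $\R^N$. The choice does not affect the theorem, since two extensions
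with Lipschitz constant $L$ give payoffs that differ by at most $2L\eps$.

For a locally bounded Borel function $f$ and $\xi\in\Sp$ put
\[
\M^\eps_\xi f(x):=q\fint_{B_\eps(x)}f(y)\,dy
+(1-q)\frac{f(x+\eps\xi)+f(x-\eps\xi)}{2}.
\]
We write $\M^\eps f:=\sup_{|\xi|=1}\M^\eps_\xi f$ and, for a control $\sigma$,
$\M^\eps_\sigma f(x):=\M^\eps_{\sigma(x)}f(x)$. Since
$\fint_{B_\eps(0)}y_iy_j\,dy=\eps^2\delta_{ij}/(N+2)$, Taylor's formula gives
\begin{equation}\label{taylor}
\Bigl|\,2(N+p)\frac{\M^\eps_\xi\phi(x)-\phi(x)}{\eps^2}-L_\xi\phi(x)\Bigr|
\le C\eps\sup_{B_\eps(x)}|D^3\phi|
\end{equation}
for smooth $\phi$. In particular,
\begin{equation}\label{parab}
\M^\eps_\xi|x|^2=|x|^2+c\,\eps^2,\qquad c:=\frac{N+p-2}{N+p}.
\end{equation}

Let $\E^x_\sigma$ denote expectation for the Markov chain \eqref{rule} started at
$x$. As in \cite{BLM20}, \eqref{parab} gives
$\E^x_\sigma|x_{n\wedge\tau}|^2=|x|^2+c\,\eps^2\,\E^x_\sigma[n\wedge\tau]$. The
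left side is bounded in $n$, so $\tau<\infty$ almost surely. Define
\[
u^\sigma_\eps(x):=\E^x_\sigma[F(x_\tau)]
=\lim_{n\to\infty}\E^x_\sigma[F(x_{n\wedge\tau})],
\qquad u_\eps(x):=\sup_\sigma u^\sigma_\eps(x).
\]
Each $u^\sigma_\eps$ is Borel and bounded by $\sup|F|$. Conditioning on the first
step gives the \emph{linear} equation
\begin{equation}\label{linear}
u^\sigma_\eps=\M^\eps_\sigma u^\sigma_\eps\ \text{ in }\oO,
\qquad u^\sigma_\eps=F\ \text{ outside }\oO .
\end{equation}
No further probability is needed. Our basic tool is a maximum principle, in which
$\partial_\eps D:=\{x\notin D\colon\dist(x,D)\le\eps\}$.

\begin{lemma}\label{maxprinciple}
Let $D\subset\R^N$ be bounded and let $f$ be a locally bounded Borel function
with $f\le\M^\eps f$ in $D$. Then $\sup_Df\le\sup_{\partial_\eps D}f$.

In particular, this applies to $f=f_1-f_2$ if $f_1\le\M^\eps_\sigma f_1$ and
$\M^\eps_\sigma f_2\le f_2$ in $D$ for some control $\sigma$.
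\end{lemma}
\noindent(The proof is in \S\ref{pfmax}.)

Near the boundary, all controls and all small steps give almost the same payoff.

\begin{lemma}\label{boundary}
There is $\alpha=\alpha(N,p,\Omega)\in(0,1)$ such that, for every control
$\sigma$,
\[
|u^\sigma_\eps(x)-F(y)|\le C(|x-y|+\eps)^\alpha
\qquad\text{for all }x\in\R^N,\ y\in\partial\Omega .
\]
\end{lemma}
\noindent(The proof is in \S\ref{pfboundary}.)

The next lemma takes the place of dynamic programming.

\begin{lemma}\label{goodcontrol}
Given $\eps$ and $\eta>0$, there is a control $\sigma$ whose payoff
$v=u^\sigma_\eps$ satisfies
\[
\int_\Omega(\M^\eps_\xi v-v)^+\,dx\le\eta\qquad\text{for every }\xi\in\Sp .
\]
\end{lemma}
\noindent(The proof is in \S\ref{pfcontrol}.)

By mollifying this payoff we can compare different steps. Set
\[
U_\delta:=\{x\in\Omega\colon\dist(x,\partial\Omega)>\delta\}.
\]

\begin{lemma}\label{sandwich}
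Let $0<\delta<1$ and $\eps\le\delta^4$. There is $w\in C^\infty(\R^N)$ such that
$\D_pw<0$ in $U_\delta$ and
\[
u_{\eps'}-C\delta^\alpha\le w\le u_\eps+C\delta^\alpha
\quad\text{in }\oO,\qquad\text{for every }\eps'\le\delta^4 .
\]
\end{lemma}
\noindent(The proof is in \S\ref{pfsandwich}.)

Recall that a continuous $u$ is a \emph{viscosity solution} of $\D_pu=0$ if, for
smooth $\phi$, we have $\D_p\phi\ge0$ at the local maxima of $u-\phi$ and
$\D_p\phi\le0$ at its local minima. It suffices to test strict extrema, as one
sees by adding $\pm|x-x_0|^4$ to $\phi$.

\begin{theorem}\label{main}
Problem \eqref{dirichlet} has exactly one viscosity solution $u\in C(\oO)$, and
$u_\eps\to u$ uniformly in $\oO$. More precisely,
\[
\sup_{\oO}|u_\eps-u|\le C\eps^{\alpha/4}.
\]
\end{theorem}
\noindent(The proof is in \S\ref{pfmain}.)

Since $u$ is continuous, the upper and lower half-relaxed limits of $u_\eps$ both
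equal $u$. Thus Theorem \ref{main} contains the main theorem
\cite[Theorem 2.2]{BLM20}.

For completeness we add the identification of $u_\eps$ with the mean value
solution; compare \cite[Theorem 2.1]{BLM20}. It plays no part in the proof of
Theorem \ref{main}.

\begin{propo}\label{dpp}
The function $u_\eps$ is the only bounded Borel function $v$ with $v=\M^\eps v$
in $\oO$ and $v=F$ outside $\oO$.
\end{propo}
\noindent(The proof is in \S\ref{pfdpp}.)

\section{Proofs}

\subsection{Proof of Lemma \ref{maxprinciple}. (Maximum principle)}\label{pfmax}

Let $\eta>0$ and $h:=f+\eta|x|^2$. By \eqref{parab},
\[
h+c\,\eta\eps^2\le\M^\eps h\le\sup_{D\cup\partial_\eps D}h\qquad\text{in }D .
\]
Hence $\sup_Dh<\sup_{D\cup\partial_\eps D}h$, which means that
$\sup_Dh<\sup_{\partial_\eps D}h$. Let $\eta\to0$. For the second statement, note
that $f\le\M^\eps_\sigma f\le\M^\eps f$. \qed

\subsection{Proof of Lemma \ref{boundary}. (Boundary estimate)}\label{pfboundary}

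Since $\Omega$ is Lipschitz, there are $r>0$ and $\kappa\in(0,1)$, independent of
$y$, such that after a rigid motion $y=0$ and
\[
D:=\oO\cap B_r(0)\subset K:=\{x\colon x\cdot e_N\le\kappa|x|\}.
\]
With $k>0$ and $\alpha$ to be chosen, we use the barrier
\[
b(x):=|x|^\alpha\bigl(2-e^{k(t-1)}\bigr),\qquad t:=\frac{x\cdot e_N}{|x|},
\qquad b(0):=0 .
\]
On the compact set $\Sigma:=K\cap\Sp$ we have $|\nabla t|^2=1-t^2$, and so
\[
L_\xi e^{kt}\ge ke^{kt}\bigl(L_\xi t+k(1-t^2)\bigr).
\]
The only zero of $1-t^2$ in $\Sigma$ is $-e_N$, where
$D^2t=\operatorname{diag}(1,\dots,1,0)$ and $L_\xi t\ge N-1$. Thus the right side
is positive for all $\xi$ and $k$ in a fixed neighborhood of $-e_N$. Fix $k$ so
large that it is positive on the rest of $\Sigma$ too. Then $\D_pb<0$ on $\Sigma$
when $\alpha=0$. By continuity the same holds for some $\alpha\in(0,1)$, which we
now fix.

By \eqref{taylor} there is $\eps_0\in(0,\frac12)$ such that $\M^\eps b\le b$ on
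$\Sigma$ for $\eps\le\eps_0$. As $b$ is homogeneous, it follows that, for every
$\eps$,
\[
\M^\eps b(x)\le b(x)\qquad\text{if }x\in K\text{ and }|x|\ge\eps/\eps_0 .
\]
We move the vertex to $z:=se_N$, where $s:=\eps/(\eps_0\sqrt{1-\kappa^2})$. If
$x\in K$, then
\begin{gather*}
(x-z)\cdot e_N\le\kappa(|x|-s)\le\kappa|x-z|,\\
|x-z|^2\ge|x|^2-2\kappa s|x|+s^2\ge(1-\kappa^2)s^2=(\eps/\eps_0)^2 .
\end{gather*}
Therefore $g(x):=b(x-z)+s^\alpha$ satisfies $\M^\eps g\le g$ in $D$. Since
$|x|^\alpha\le b\le2|x|^\alpha$, we also have
\[
|x|^\alpha\le g(x)\le C(|x|+\eps)^\alpha\qquad\text{in }\R^N .
\]

At a point $x\notin D$, either $u^\sigma_\eps(x)=F(x)$ or $|x|\ge r$. In both
cases
\[
|u^\sigma_\eps(x)-F(0)|\le A|x|^\alpha\le Ag(x),
\]
with $A$ depending only on $F$, $r$ and $\alpha$. Lemma \ref{maxprinciple},
applied to $\pm(u^\sigma_\eps-F(0))-Ag$, shows that
$|u^\sigma_\eps-F(0)|\le Ag$ in $D$ as well. \qed

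\subsection{Proof of Lemma \ref{goodcontrol}. (A control that is nearly best on
average)}\label{pfcontrol}

Choose $\sigma$ so that $\int_\Omega u^\sigma_\eps\,dx$ is within $\eta$ of its
supremum over all controls, and let $v:=u^\sigma_\eps$. Given $\xi$, let
$\sigma':=\xi$ on the Borel set $\{\M^\eps_\xi v>v\}$ and $\sigma':=\sigma$
elsewhere. By \eqref{linear},
\[
\M^\eps_{\sigma'}v=v+(\M^\eps_\xi v-v)^+\ge v\qquad\text{in }\oO .
\]
Lemma \ref{maxprinciple} with $D=\oO$ gives $v\le u^{\sigma'}_\eps$. Hence
\[
u^{\sigma'}_\eps=\M^\eps_{\sigma'}u^{\sigma'}_\eps\ge\M^\eps_{\sigma'}v
=v+(\M^\eps_\xi v-v)^+\qquad\text{in }\oO .
\]
Integrate, and use that
$\int_\Omega u^{\sigma'}_\eps\,dx\le\int_\Omega v\,dx+\eta$. \qed

\subsection{Proof of Lemma \ref{sandwich}. (Comparison of two
steps)}\label{pfsandwich}

Take $\sigma$ and $v$ from Lemma \ref{goodcontrol} with
$\eta:=\eps^2\delta^{N+1}$. Let $\rho_\delta$ be the standard mollifier supported
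in $\overline B_\delta(0)$, and put $V:=\rho_\delta*v$. For fixed $\xi$ the
operator $\M^\eps_\xi$ commutes with convolution, so
\[
\M^\eps_\xi V-V=\rho_\delta*(\M^\eps_\xi v-v)\le C\delta^{-N}\eta=C\eps^2\delta
\qquad\text{in }U_\delta .
\]
Since $v$ is bounded, $|D^3V|\le C\delta^{-3}$. Thus, for $\phi=V$, the right side
of \eqref{taylor} is at most $C\delta$ for every step not exceeding $\delta^4$.
Using \eqref{taylor} with step $\eps$, we get $L_\xi V\le C\delta$ in $U_\delta$
for all $\xi$. Put
\[
w:=V-C_1\delta|x|^2,
\]
so that $L_\xi w\le(C-C_1)\delta$ in $U_\delta$ and $D^3w=D^3V$. Fixing a large
constant $C_1$ and using \eqref{taylor} with step $\eps'$, we obtain
\begin{equation}\label{super}
\D_pw<0\quad\text{and}\quad\M^{\eps'}w\le w\quad\text{in }U_\delta,
\qquad\text{for every }\eps'\le\delta^4 .
\end{equation}

Let $\sigma'$ be any control, let $|h|\le\delta$, and let
$\sigma_h:=\sigma(\cdot-h)$. Consider the two differences
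\[
u^{\sigma'}_{\eps'}-w\qquad\text{and}\qquad v(\cdot-h)-u^{\sigma_h}_\eps .
\]
If $x\in\oO\setminus U_\delta$ and $y$ is a nearest boundary point, Lemma
\ref{boundary} shows that $u^{\sigma'}_{\eps'}(x)$, $u^{\sigma_h}_\eps(x)$ and
$v(x-h)$ are all within $C\delta^\alpha$ of $F(y)$. So is $w(x)$, by averaging in
$h$. Thus both differences are at most $C\delta^\alpha$ in
$\oO\setminus U_\delta$, a set which contains $\partial_\eps U_\delta$ and
$\partial_{\eps'}U_\delta$.

Lemma \ref{maxprinciple} with $D=U_\delta$ applies to the first difference by
\eqref{linear} and \eqref{super}. It applies to the second because both of its
terms satisfy $f=\M^\eps_{\sigma_h}f$ in $U_\delta$. Therefore, in all of $\oO$,
\[
u^{\sigma'}_{\eps'}\le w+C\delta^\alpha,\qquad
v(\cdot-h)\le u^{\sigma_h}_\eps+C\delta^\alpha\le u_\eps+C\delta^\alpha .
\]
Take the supremum over $\sigma'$ in the first estimate. Integrate
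$v(x-h)\le u_\eps(x)+C\delta^\alpha$ against $\rho_\delta(h)\,dh$ to get
$w\le V\le u_\eps+C\delta^\alpha$. \qed

\subsection{Proof of Theorem \ref{main}. (Convergence to the
solution)}\label{pfmain}

Lemma \ref{sandwich} gives $u_{\eps'}\le u_\eps+C\delta^\alpha$ whenever
$\eps,\eps'\le\delta^4$. By symmetry,
\[
\sup_{\oO}|u_\eps-u_{\eps'}|\le C\delta^\alpha
\qquad\text{for }\eps,\eps'\le\delta^4 .
\]
Hence $u_\eps$ converges uniformly to a function $u$, and
$|u_\eps-u|\le C\eps^{\alpha/4}$. The smooth functions $w_\delta$ given by Lemma
\ref{sandwich} for $\eps=\delta^4$ also converge uniformly to $u$, so
$u\in C(\oO)$. By Lemma \ref{boundary}, $u=F$ on $\partial\Omega$.

\smallskip
\emph{The limit is a solution.} Suppose that $u-\phi$ has a strict local minimum
at $x_0\in\Omega$. For small $\delta$, the function $w_\delta-\phi$ has a local
minimum at a point $x_\delta\in U_\delta$, with $x_\delta\to x_0$. There
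$\D_p\phi\le\D_pw_\delta<0$, and so $\D_p\phi(x_0)\le0$.

Suppose next that $u-\phi$ has a strict local maximum at $x_0$ and that
$\D_p\phi(x_0)<0$. By \eqref{taylor}, $\M^\eps\phi\le\phi$ in a small ball $B$
about $x_0$ for all small $\eps$. Apply Lemma \ref{maxprinciple} to
$u^\sigma_\eps-\phi$ and take the supremum over $\sigma$:
\[
(u_\eps-\phi)(x_0)\le\sup_{\partial_\eps B}(u_\eps-\phi).
\]
In the limit, $(u-\phi)(x_0)\le\max_{\partial B}(u-\phi)$. This is impossible,
since the maximum is strict.

\smallskip
\emph{The solution is unique.} This is well known, and convexity allows a quick
proof. Let $u_1,u_2\in C(\oO)$ solve \eqref{dirichlet}. Fix $\xi$, and use for a
moment linear coordinates in which $L_\xi$ is the Laplacian. If $H$ is the Poisson
integral of $u_2$ in a ball compactly contained in $\Omega$ and $\eta>0$, then
$u_2-H-\eta|x|^2$ has no local minimum in the ball, because $L_\xi\le\D_p$.
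Letting $\eta\to0$ gives $u_2\ge H$. So $u_2$ is superharmonic in these
coordinates, and so are averages of its translates. This shows that
$L_\xi(\rho_\delta*u_2)\le0$ in $U_\delta$ for every $\xi$.

Consequently $\phi:=\rho_\delta*u_2-\delta|x|^2$ satisfies $\D_p\phi<0$ in
$U_\delta$, and $u_1-\phi$ has no local maximum there. Thus
$u_1-\phi\le\max_{\partial U_\delta}(u_1-\phi)$ in $U_\delta$. The right side
tends to $0$ with $\delta$, since $u_1$ and $u_2$ are uniformly continuous and
agree on $\partial\Omega$. Hence $u_1\le u_2$, and $u_1=u_2$ by symmetry. \qed

\subsection{Proof of Proposition \ref{dpp}. (Supplement on the mean value
solution)}\label{pfdpp}

Call $f$ \emph{admissible} if every set $\{f>a\}$ is a countable union of compact
sets. Admissible functions are Borel and include the continuous ones. They are
preserved by sums, nonnegative multiples, countable suprema and continuous
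substitutions in the variable. So if $f$ is bounded and admissible on $\R^N$, then
$(x,\xi)\mapsto\M^\eps_\xi f(x)$ is admissible, the average over the ball being
continuous. Projecting its superlevel sets, we see that $\M^\eps f$ is admissible.
So is the function $Tf$ which equals $\M^\eps f$ in $\oO$ and $F$ elsewhere.

The iterates under $T$ of the constant $\inf F$ increase to a bounded admissible
function $v$, and $Tv=v$ by monotone convergence. If $\tilde v$ is another bounded
Borel fixed point, Lemma \ref{maxprinciple} applies to $\pm(v-\tilde v)$ by the
subadditivity of $\M^\eps$, so $\tilde v=v$. Applied to $u^\sigma_\eps-v$, the
same lemma gives $u_\eps\le v$.

For the reverse inequality let $\eta>0$. For each integer $j$, the Borel set
$\{x\in\oO\colon j\eta<v(x)\le(j+1)\eta\}$ lies in the projection of
$\{(x,\xi)\colon\M^\eps_\xi v(x)>j\eta\}$, a countable union of compact sets.
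Every compact subset of $\R^N\times\Sp$ contains the graph of a Borel map defined
on its projection to $\R^N$ \cite{KR65}. Piecing together countably many such
maps, we get a control $\sigma$ with $\M^\eps_\sigma v\ge v-\eta$ in $\oO$. By
\eqref{parab}, Lemma \ref{maxprinciple} applies to
$v-u^\sigma_\eps+\eta|x|^2/(c\,\eps^2)$ and gives $v\le u_\eps+C\eta\eps^{-2}$.
Let $\eta\to0$. \qed

\end{document}
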